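\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bG}{\overline G}
\newcommand{\bP}{\overline\Phi}

\title{An Erlang Delay Formula for Many-Server Queues\\ with Highly Variable Service Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the stationary M/GI/$N$ queue when no single scale of job sizes carries much of the load, as happens for log-normal service times with large variance and Pareto service times with index close to one. We show that in this limit the queue can be solved explicitly. The number of idle servers and the waiting time are described by the terminal value and the absorption time of a one-dimensional martingale. This gives a closed formula for the probability of delay, with an error that vanishes uniformly in the number of servers and the load. In the Halfin--Whitt regime the martingale is a Brownian motion absorbed at zero, and the formula becomes $2(1-\Phi(\beta))$. In particular, we find the high-variability limit of the queue-length law that Aghajani and Ramanan characterized through an SPDE. It follows that Erlang's formula can understate the probability of delay by a factor arbitrarily close to $2$. We show that for every service distribution this probability is at most $e$ times its infinite-server approximation. For the associated buffered Gaussian model we prove that the optimal factor is $2$, by a new maximal inequality for stationary Gaussian processes.
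\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Many-server systems are usually staffed with Erlang's formula for the probability of delay in the M/M/$N$ queue. Suppose that service times have mean one and the arrival rate $\lambda$ satisfies $(N-\lambda)/\sqrt\lambda\to\beta>0$. Halfin and Whitt \cite{HW} showed that Erlang's formula then converges to
\begin{equation}\label{hw}
\alpha(\beta)=\bigl(1+\beta\,\Phi(\beta)/\Phi'(\beta)\bigr)^{-1},
\end{equation}
and asked what happens for other service distributions. Aghajani and Ramanan \cite{AR1,AR2} proved that, for a large class that includes the log-normal laws, the scaled stationary number of jobs has a limit. It is a marginal of the unique invariant distribution of an SPDE. They left open how to describe or compute this distribution.

The question matters because observed service times are often far from exponential. The limit is known in closed form for exponential service times \cite{HW}, for exponential service times with an added atom at zero \cite{W05}, and for deterministic service times \cite{JMM}. For Poisson arrivals, common practice is to use \eqref{hw} whatever the service distribution; see \cite{W04}. We ask what the steady state looks like when service times are highly variable, and how wrong this practice can be.

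\subsection{Discussion of Results}

Let $G$ be the service distribution, normalized to have mean one, and put
\[
\eps(G)=\sup_{u>0}\,u\,(1-G(u)).
\]
This number is $1$ for deterministic and $1/e$ for exponential service times. It is small when the load is spread over many scales of job sizes.

Our main result, Theorem \ref{main}, solves the M/GI/$N$ queue in the limit $\eps(G)\to0$. Let $\Pi$ be a Poisson process of rate one. Uniformly in $N$ and $\lambda<N$, the probability of delay is asymptotically
\begin{equation}\label{R}
R(N,\lambda)=\E\bigl[(\Pi(\lambda)-N+1)^+;\ \Pi(y)>y-1\text{ for all }y\le\lambda\bigr].
\end{equation}
The theorem also gives the distributions of the number of idle servers and of the waiting time. In the Halfin--Whitt regime $R(N,\lambda)\to2(1-\Phi(\beta))$, and the whole limit law of \cite{AR2} becomes explicit (Corollary \ref{spde}).

The idea is to reveal the jobs in decreasing order of size. Jobs much longer than a given time scale act as absent servers, and much shorter jobs act as a fluid. The capacity left over is a martingale in the amount of load revealed. If it is exhausted at some scale, a backlog of that scale keeps every server busy. We prove only this last implication. The converse then comes from the identity $\E[\text{idle servers}]=N-\lambda$.

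As $\beta\to\infty$, the ratio of $2(1-\Phi(\beta))$ to $\alpha(\beta)$ tends to $2$. The difference is also visible at ordinary targets. The value $\beta=1.06$ gives $\alpha(\beta)\approx0.20$, but $2(1-\Phi(\beta))\approx0.29$.

We conjecture that $R(N,\lambda)$ is the supremum of the probability of delay over all service distributions. \emph{We do not prove this conjecture.} We prove it for $\lambda\le1$, and up to a factor $e/2$ in the Halfin--Whitt regime (Corollary \ref{worst}). We also prove its exact analogue for the Gaussian model in which late work is kept in a buffer (Theorem \ref{reflect}). Throughout, arrivals are Poisson, and we give no rate of convergence in $\eps(G)$.

\subsection{Relevant Prior Work}

Besides the papers cited above, the steady state in the Halfin--Whitt regime is studied in \cite{GM} for lattice service times of finite support. Tightness and tail bounds are proved in \cite{GG,GL}, and bounds uniform in $N$ in \cite{LG}. None of these gives a formula for the probability of delay. The renewal measure that we use in Section \ref{sec-hw} is the resolvent kernel of the convolution equation in \cite{Reed} and \cite{AR1}.

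That a long job acts as an absent server is the principle behind the heavy-tail results of \cite{W00,FK} and the heuristic approximation of \cite{PMPP}. Gupta, Harchol-Balter, Dai and Zwart \cite{GHDZ} used service distributions with separated scales to show that two moments do not determine the mean wait. To our knowledge, the limit with a continuum of scales, the martingale that describes it, and formula \eqref{R} are new.

The constant $e$ in Proposition \ref{univ} comes from a calculation for log-concave tails that is familiar from Bentkus \cite{Ben}. Twice the probability that the input rate exceeds the capacity has been used as a heuristic for the probability that a Gaussian buffer is nonempty \cite{AMN}. Theorem \ref{reflect} shows that it is a sharp upper bound. Stationarity arguments for related persistence probabilities go back to Molchan \cite{Mol}.

\subsection{Outline of the Rest of the Paper}

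Section \ref{sec-rep} describes the queue and two ways of ordering its jobs. Section \ref{sec-main} states the results. Section \ref{sec-explicit} analyzes the martingale, and Section \ref{sec-conv} proves the main theorem. Section \ref{sec-bounds} proves the bounds that hold for all service distributions. Examples are verified in the Appendix.

\subsection{Notation}

We write $a^+=\max(a,0)$, $a\wedge b=\min(a,b)$, $\bG=1-G$ and $\bP=1-\Phi$, where $\Phi$ is the standard normal distribution function. The letter $B$ denotes standard Brownian motion, and $S$ a random variable with law $G$. We put
\[
r(u)=\E(S-u)^+,\qquad m(u)=\E(S\wedge u)=1-r(u).
\]
The symbols $o_P$ and $O_P$ have their usual meaning, and ``with high probability'' means with probability tending to one. In statements about sequences of queues we usually omit the index.

\section{Representations of the $N$-server queue}\label{sec-rep}

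Jobs arrive in a Poisson process of rate $\lambda<N$ on the real line, and have independent sizes with law $G$. They are served in order of arrival by $N$ servers. We work with the stationary version of the queue, constructed from the past input by Loynes' scheme \cite[Chapter XII]{Asm}.

At time $t$, let $J(t)$ be the number of idle servers, $Q(t)$ the number of waiting jobs, and $W(t)$ the virtual waiting time. We drop the argument when $t=0$. The probability of delay is $\P(W>0)=\P(J=0)$. Little's law gives
\begin{equation}\label{mean}
\E J=N-\lambda .
\end{equation}
By its distributional form \cite{HN}, $Q$ has the law of $\Pi(\lambda W)$ with $\Pi$ independent of $W$.

\subsection{Ordering jobs by age}

A job that arrived at time $-u<0$ has \emph{age} $u$. We call it \emph{present} if its size exceeds its age. A present job is in the system at time $0$, whether or not it had to wait. Let $I(u)$ be the number of present jobs of age at least $u$, and put
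\begin{equation}\label{Z}
Z(u)=N-\lambda m(u)-I(u).
\end{equation}
The ages of present jobs form a Poisson process of intensity $\lambda\bG(u)\,du$. Hence, for a Poisson process $\Pi$ of rate one,
\begin{equation}\label{ZPi}
Z(u)=N-\lambda+\lambda r(u)-\Pi(\lambda r(u)),\qquad\text{and}\qquad J\le Z(0)^+ .
\end{equation}

\subsection{Ordering jobs by size}\label{sec-size}

Let $q:(0,\lambda)\to(0,\infty)$ be a nonincreasing function that maps Lebesgue measure to the measure $\lambda s\,G(ds)$. Take a Poisson process of unit intensity on $(0,\lambda)\times(0,\infty)$. To each of its points $(y,\theta)$ associate a job of size $q(y)$ and age $\theta q(y)$. The resulting jobs have intensity $\lambda\,du\,G(ds)$, so we may take them to be the input before time $0$. We call $y$ the \emph{label} of the job. A job is present exactly when $\theta<1$.

\begin{definition}\label{defchi}
The process $\chi=(\chi(y))_{0\le y\le\lambda}$ starts at $N-\lambda$. While positive, it increases at rate one, and it jumps from $x$ to $(x-1)^+$ at each point $(y,\theta)$ with $\theta<1/(x\wedge1)$, where $x=\chi(y-)$. The state $0$ is absorbing. We put
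\[
J_*=\chi(\lambda),\qquad a(N,\lambda,y)=\P(\chi(y)=0).
\]
\end{definition}

The process jumps down by $x\wedge1$ at rate $1/(x\wedge1)$. It is therefore a bounded martingale, and its law does not depend on $G$. Before absorption,
\begin{equation}\label{alive}
\chi(y)=N-\lambda+y-\#\{\text{present jobs with label at most }y\}.
\end{equation}
Thus $J_*$ is an integer, and
\begin{equation}\label{Jstar}
\E J_*=N-\lambda,\qquad J_*=Z(0)\ \text{ on }\{J_*>0\}.
\end{equation}

The rule for $x<1$ has a simple meaning. A job of size $s$ and age $\theta s$ overloads a system with spare capacity $x$. The resulting backlog has not yet been cleared if $s>x\theta s$.

\section{Assumptions and Main Results}\label{sec-main}

\subsection{Assumptions}

\begin{assumption}\label{ass}
The service distribution satisfies $G(0)=0$ and has mean one, and $0<\lambda<N$.
\end{assumption}

This assumption is in force throughout. We need no density and no higher moment. With $\eps=\eps(G)$, the definition of $\eps(G)$ gives
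\begin{equation}\label{eps}
u\,\P(S\ge u)\le\eps,\qquad 0\le r(u)-r(v)\le\eps\log(v/u)\quad(0<u\le v).
\end{equation}
The Appendix shows that $\eps(G)\to0$ for log-normal, Pareto, Weibull and hyperexponential families.

\subsection{The limit law}

For an integer $k\ge1$, let $\tau_k$ be the first time at which $k+\Pi(y)-y$ equals zero.

\begin{proposition}\label{formula}
For every integer $k\ge1$,
\begin{equation}\label{dual}
\E(k-J_*)^+=\E\bigl[(k+\Pi(\lambda)-N)^+;\ \tau_k>\lambda\bigr].
\end{equation}
In particular $\P(J_*=0)=R(N,\lambda)$, and
\begin{equation}\label{R2}
R(N,\lambda)=\E\bigl(\Pi(\lambda)-N+1\bigr)^+-\sum_{1\le n\le\lambda}\frac{e^{-n}n^{n-1}}{n!}\,\E\bigl(\Pi(\lambda-n)-N+n\bigr)^+ .
\end{equation}
If $\lambda\to\infty$ and $(N-\lambda)/\sqrt\lambda\to\beta\in[0,\infty)$, then for $\rho\in(0,1]$ and $v\ge0$,
\begin{equation}\label{bm}
a(N,\lambda,\lambda\rho)\to2\bP(\beta/\sqrt\rho),\qquad \P(J_*>v\sqrt\lambda)\to\bP(v-\beta)-\bP(v+\beta).
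\end{equation}
\end{proposition}

Second differences of \eqref{dual} in $k$ give the law of $J_*$. As examples, $R(1,\lambda)=\lambda$, $R(2,1)=e^{-1}$ and $R(3,2)=e^{-1}+e^{-2}$. Erlang's formula gives $\lambda$, $1/3$ and $4/9$.

\subsection{Main Results}

\begin{theorem}\label{main}
As $\eps(G)\to0$, the following hold.
\begin{enumerate}
\item[(a)] Uniformly in $N$ and $\lambda<N$,
\[
\sup_k\bigl|\P(J\le k)-\P(J_*\le k)\bigr|\to0 .
\]
In particular, $\P(W>0)-R(N,\lambda)\to0$ uniformly in $N$ and $\lambda$.
\item[(b)] For each $b>0$, uniformly in $N$ and $\lambda$ with $N-\lambda\ge b\sqrt\lambda$,
\[
\sup_{t\ge0}\bigl|\P(\sqrt\lambda\,W>t)-a(N,\lambda,\lambda r(t))\bigr|\to0 .
\]
\end{enumerate}
\end{theorem}

Because the theorem is uniform in $N$, we may let $N\to\infty$ first. Let $G$ be log-normal and $\lambda=N-\beta\sqrt N$ with $\beta>0$. By \cite[Theorem 2.2]{AR2}, $(Q-J)/\sqrt N$ converges in distribution to a random variable $X$. Its law is the first marginal of the unique invariant distribution of the SPDE in \cite{AR1}.

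\begin{corollary}\label{spde}
Let $G$ be log-normal with mean one, and let the variance $\sigma^2$ of $\log S$ tend to infinity. Then, uniformly in $x\ge0$,
\[
\P(X>x)-2\bP\bigl(\beta/\sqrt{r(x)}\bigr)\to0,\qquad \P(X<-x)\to\bP(x-\beta)-\bP(x+\beta).
\]
\end{corollary}

The remaining results concern all service distributions.

\begin{proposition}\label{univ}
For all $G$, $N$ and $\lambda$,
\[
\P(\Pi(\lambda)\ge N)\le\P(W>0)\le\min_{k\ge1}\frac{\E(\Pi(\lambda)-N+k)^+}{k}\le e\,\P(\Pi(\lambda)\ge N).
\]
\end{proposition}

\begin{corollary}\label{worst}
Let $R^*(N,\lambda)$ be the supremum of $\P(W>0)$ over all $G$. Then $R^*\ge R$, with equality when $\lambda\le1$. If $\lambda\to\infty$ and $(N-\lambda)/\sqrt\lambda\to\beta>0$, then
\[
2\bP(\beta)\le\liminf R^*(N,\lambda)\le\limsup R^*(N,\lambda)\le e\,\bP(\beta).
\]
\end{corollary}

In the Halfin--Whitt regime, the centered and scaled number of jobs in the M/GI/$\infty$ queue is a stationary Gaussian process $\xi$ with covariance $r$. Suppose that demand in excess of capacity is stored in a buffer and worked off as soon as capacity is free. The content of the buffer is then $\sup_{T\ge0}\int_{-T}^0(\xi(t)-\beta)\,dt$. For this model, which differs from the first-come-first-served queue, we identify the worst case exactly.

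\begin{theorem}\label{reflect}
Let $\xi$ be a centered, measurable, stationary Gaussian process. Suppose that its covariance $r$ is continuous and nonincreasing on $[0,\infty)$, with $r(0)=1$. Then, for every $\beta>0$,
\[
\P\Bigl(\sup_{T>0}\frac1T\int_{-T}^0\xi(t)\,dt>\beta\Bigr)\le2\bP(\beta).
\]
For every $\beta$, the right side is the supremum of the left side over covariances of the form $r(u)=\E(S-u)^+$.
\end{theorem}

\section{The Explicit Solution}\label{sec-explicit}

The following lemma will be applied both to $\chi$ and to the queue.

\begin{lemma}\label{squeeze}
Let $\lambda\to\infty$ and $(N-\lambda)/\sqrt\lambda\to\beta\in[0,\infty)$. Put
\[
z(\rho)=\frac{N-\lambda+\lambda\rho-\Pi(\lambda\rho)}{\sqrt\lambda},\qquad A(\rho)=\{z>0\text{ on }[0,\rho]\}.
\]
Fix $\rho_0\in(0,1]$. Suppose that random variables $\zeta$ satisfy $0\le\zeta\le z(\rho_0)^+$ and $\E\zeta=z(0)$, and that
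\begin{equation}\label{hyp}
\P(\zeta>0,\ z(\rho)\le-\delta)\to0\qquad\text{for all }\rho\in(0,\rho_0),\ \delta>0 .
\end{equation}
Then the symmetric difference of $\{\zeta>0\}$ and $A(\rho_0)$ has probability tending to zero. Moreover, $\zeta$ converges in distribution to the value at time $\rho_0$ of $\beta+B$ absorbed at zero.
\end{lemma}

\begin{proof}
By Donsker's theorem, $z$ converges to $\beta+B$. Almost every path of $\beta+B$ that is not strictly positive on $[0,\rho_0]$ is negative at some rational time in $(0,\rho_0)$. Applying \eqref{hyp} to a large finite set of such times and a small $\delta$, we obtain $\P(\zeta>0,\ A(\rho_0)^c)\to0$.

Put $\zeta'=z(\rho_0)\one_{A(\rho_0)}$. The variables $z(\rho_0)$ are bounded in $L^2$, so $\E(\zeta-\zeta')^+\to0$. Also, $\zeta'$ converges in distribution to the absorbed Brownian motion, which has mean $\beta$. Hence $\E\zeta'-\E\zeta\to0$, and therefore $\E|\zeta-\zeta'|\to0$. Finally, $\beta+B(\rho_0)$ has no atom at zero, so $\P(\zeta=0,\ A(\rho_0))\to0$.
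\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
Fix $k$. For integers $n\ge1$ and $0\le\ell\le n$, let $g(n,\ell)$ and $h(n,\ell)$ be the left and right sides of \eqref{dual} with $(n,\ell)$ in place of $(N,\lambda)$.

For $\ell<n-1$, conditioning on the first jump of $\chi$ gives
\begin{equation}\label{rec1}
\partial_\ell g(n,\ell)=g(n-1,\ell)-g(n,\ell),\qquad g(n,0)=(k-n)^+ .
\end{equation}
Started from $x\in(0,1]$, the process $\chi$ reaches $1$ with probability $\exp(-\int_x^1dv/v)=x$. Hence
\begin{equation}\label{rec2}
g(n,\ell)=k-(n-\ell)\bigl(k-g(n,n-1)\bigr),\qquad n-1\le\ell\le n .
\end{equation}
These relations determine the continuous functions $g(n,\cdot)$ by induction on $n$.

We check them for $h$. The time $\tau_k$ is an integer, so \eqref{rec1} holds for $h$ at noninteger $\ell$. On $\{\tau_k=\ell\}$ we have $k+\Pi(\ell)=\ell\le n$, so $h(n,\cdot)$ has no jump at the integers. Now let $n-1\le\ell<n$. On $\{\tau_k>\ell\}$ we have $k+\Pi(\ell)\ge n$. Optional stopping for $k+\Pi(y)-y$ then gives
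\[
h(n,\ell)=k-(n-\ell)\,\P(\tau_k>n-1),
\]
which implies \eqref{rec2}. This proves \eqref{dual}.

Taking $k=1$ gives $\P(J_*=0)=R(N,\lambda)$. The time $\tau_1$ has the Borel distribution, $\P(\tau_1=n)=e^{-n}n^{n-1}/n!$, and $\Pi(n)=n-1$ on $\{\tau_1=n\}$. So \eqref{R2} follows from the Markov property.

Finally, by \eqref{alive}, Lemma \ref{squeeze} applies to $\zeta=\chi(\lambda\rho)/\sqrt\lambda$ with $\rho_0=\rho$, where $\Pi$ counts present jobs in order of label. The reflection principle gives \eqref{bm}.
\end{proof}

\section{Convergence to the Explicit Solution}\label{sec-conv}

In this section we consider a sequence of queues with $\eps=\eps(G)\to0$.

\subsection{A fixed number of servers}

Here $N$ is fixed and $\lambda$ converges to a point of $(0,N)$. By the definition of $q$,
\[
\lambda\E[S;S>q(y)]\le y\le\lambda\E[S;S\ge q(y)].
\]
With \eqref{eps}, this gives
\begin{equation}\label{label}
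\lambda r(q(y))\le y\le\lambda r(q(y))+\lambda\eps .
\end{equation}

Let $0<\delta<(N-\lambda)\wedge\frac12$. Call a point $(y,\theta)$ \emph{regular} if $x=\chi(y-)$ satisfies
\[
\delta\le x\le1-\delta,\qquad \delta\le\theta\le(1-\delta)/x .
\]
A regular point absorbs $\chi$, and satisfies
\begin{equation}\label{gap}
(1\wedge\theta^{-1})-x\ge\delta^2 .
\end{equation}

\begin{lemma}\label{regular}
The probability that $\chi$ visits $(0,\delta)$ is at most $(\lambda+1)\delta$. The probability that it is absorbed at a point that is not regular is at most $5(\lambda+1)\delta$. Consequently, the functions $y\mapsto a(N,\lambda,y)$ are equicontinuous.
\end{lemma}

\begin{proof}
By \eqref{alive}, a visit to $(0,\delta)$ requires a present job at a label $y$ where the fractional part of $N-\lambda+y$ is less than $\delta$. These labels have measure at most $(\lambda+1)\delta$. In the same way, absorption from a state in $(1-\delta,1]$ has probability at most $2(\lambda+1)\delta$. The probability that some point has $\theta<\delta$ is at most $\lambda\delta$. Given absorption from $x$, the coordinate $\theta$ is uniform on $(0,1/x)$, so it exceeds $(1-\delta)/x$ with probability $\delta$. Adding these bounds proves the second claim. Hence absorption in an interval of length $h$ has probability at most $5(\lambda+1)\delta+h/\delta$.
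\end{proof}

\begin{lemma}\label{blocked}
Let $y_0\le\lambda$ and $t\ge0$, both depending on the index, satisfy $\sup_{y<y_0}t/q(y)\to0$. Then $\P(\chi(y_0)=0,\ W\le t)\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{regular}, it suffices to fix $\delta$ and consider absorption at a regular point. We use the Mecke formula \cite[Theorem 4.1]{LP}. It suffices to show that, uniformly in $y<y_0$ and $\theta\in[\delta,1/\delta]$, the following event has probability tending to zero: after the job $(y,\theta)$ is added to the input, this point is regular and $W\le t$.

Let $s=q(y)$ be the size of the added job and $T=\theta s$ its age. Let $N-n$ be the number of present jobs with label less than $y$. If the point is regular, then $x=n-(\lambda-y)$ by \eqref{alive}, and so $n\ge1$. The expected number of jobs with size at least $s$ and age at most $T$ is $\lambda T\,\P(S\ge s)\le\lambda\theta\eps$. So, with high probability, these $N-n$ jobs all arrived before the added job.

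Put $\eta=\sqrt\eps$. Call a job \emph{small} if it arrives in $(-T,0]$ and has size at most $\eta T$. Let $V$ be the total size of the small jobs. Then $\operatorname{Var}V\le\lambda\eta T^2$, and by \eqref{eps} and \eqref{label},
\[
\E V=\lambda T\,\E[S;S\le\eta T]\ge\lambda T\bigl(1-r(\eta T)-\eps\bigr)\ge T(\lambda-y-o(1)).
\]
Thus $V\ge T(\lambda-y-o_P(1))$.

Suppose now that $W\le t$. Let $\sigma\ge-T$ be the time at which the added job starts service, and put $b=(-\sigma)^+\le T$. The $N-n$ earlier jobs start by time $\sigma$ and finish after time $0$. Before time $0$, the added job is served for a time $s\wedge b$. The small jobs start no earlier than $\sigma$ and finish by $t+\eta T$. Therefore
\[
V\le nb-s\wedge b+N(t+\eta T)\le nT-s\wedge T+o(T),
\]
because $b\mapsto nb-s\wedge b$ is nondecreasing. The two bounds on $V$ give $x\ge(1\wedge\theta^{-1})-o_P(1)$. By \eqref{gap}, this has probability tending to zero.
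\end{proof}

\begin{proposition}\label{fixedN}
We have $\P(J\ne J_*)\to0$. If $r(t)\to\rho\in(0,1)$, then
\[
\P(W>t)-a(N,\lambda,\lambda\rho)\to0 .
\]
\end{proposition}

\begin{proof}
Lemma \ref{blocked} with $t=0$ and $y_0=\lambda$ gives $\P(J_*=0,\ J>0)\to0$. On $\{J_*>0\}$ we have $J\le Z(0)=J_*$. Thus $\E(J-J_*)^+\to0$. The two variables are integers with the same mean, so $\P(J\ne J_*)\to0$.

Let $\rho'<\rho$. By \eqref{eps} and \eqref{label}, $t/q(\lambda\rho')\to0$. Lemma \ref{blocked} gives
\[
\P(W>t)\ge a(N,\lambda,\lambda\rho')-o(1).
\]

Now let $\rho'\in(\rho,1)$ and $y'=\lambda\rho'$, so that $q(y')/t\to0$. Let $E$ be the event that $(y',\lambda)\times(0,1/\delta)$ contains no point. Then $\P(E)\ge e^{-\lambda/\delta}$, and $J_*>0$ on $E\cap\{\chi(y')\ge\delta\}$. Eventually $E$ involves only jobs of age less than $t$, so it is independent of the pair $(W(-t),\chi(y'))$. Since $W(-t)>t$ implies $J=0$,
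\[
e^{-\lambda/\delta}\,\P\bigl(W(-t)>t,\ \chi(y')\ge\delta\bigr)\le\P(J=0,\ J_*>0)\to0 .
\]
By stationarity and Lemma \ref{regular},
\[
\P(W>t)\le a(N,\lambda,\lambda\rho')+(\lambda+1)\delta+o(1).
\]
Let $\delta\to0$ and $\rho'\to\rho$ in the two bounds, and use equicontinuity.
\end{proof}

\subsection{The Halfin--Whitt regime}\label{sec-hw}

Here $\lambda\to\infty$ and $(N-\lambda)/\sqrt\lambda\to\beta\in[0,\infty)$, with no relation assumed between $\lambda$ and $\eps$. The argument of Lemma \ref{blocked} loses a number of servers proportional to $N$, whereas we can now afford only $o(\sqrt N)$. We avoid this loss by averaging over time with the renewal measure.

Let $U=\sum_{n\ge0}G^{*n}$ and $U(T)=U([0,T])$. Every interval of length $s$ has $U$-measure at most $U(s)$. By Erickson's inequality \cite[Lemma 1]{Er},
\begin{equation}\label{erick}
T\le T/m(T)\le U(T)\le2T/m(T).
\end{equation}
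Let $j_T$ be the law of the first value greater than $T$ taken by a random walk with steps of law $G$.

\begin{lemma}\label{key}
Fix $c\in(0,1)$ and put $K=4+4/c$. Let $T$, depending on the index, satisfy $m(T)\ge c$. Then $j_T((T,2T])\to1$. With high probability, either $Q\ge\lambda T$ or
\begin{equation}\label{keyineq}
\int_{(T,2T]}\bigl(Q(-u)\wedge\lambda T\bigr)\,j_T(du)\le Q+U(T)\bigl(Z(KT)+o_P(\sqrt\lambda)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eps}, $c\le m(T)\le c/2+\eps\log(2T/c)$, so $T\to\infty$. Also,
\[
j_T((2T,\infty))\le U(T)\bG(T)\le2\eps/c,
\]
which proves the first claim.

Let $\mu$ be the image under $u\mapsto-u$ of the restriction of $U$ to $[0,T]$. Put
\[
g(t,s)=\mu([t,t+s)),\qquad \varphi(t)=\E g(t,S).
\]
Then $\varphi(t)=0$ for $t>0$. Decomposing the random walk at its last value in $[0,T\wedge|t|]$ shows that
\begin{equation}\label{phi}
\varphi(t)=j_T((-t,\infty)),\qquad t\le0 .
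\end{equation}
In particular $\varphi\le1$, and $\varphi=1$ on $[-T,0]$.

Let job $i$ have arrival time $t_i\le0$, size $S_i$ and starting time $\sigma_i$. At most $N$ jobs are in service at any time, so
\begin{equation}\label{cap}
\sum_ig(\sigma_i,S_i)\le N\,U(T).
\end{equation}
Call job $i$ \emph{young} if $t_i>-KT$, and \emph{old} otherwise. Let $Q'(t)$ be the number of young jobs waiting at time $t$.

\emph{Step 1: the sizes of the young jobs.} Put
\[
M=\sum_{\text{young}}\bigl(g(\sigma_i,S_i)-\varphi(\sigma_i)\bigr).
\]
Given the arrival times, $\sigma_i$ is determined by the sizes of earlier jobs. Hence $M$ is a sum of martingale differences. We have $g(t,s)\le U(s\wedge T)$ and $\varphi\le1$. Splitting at $S=h$, where $h=\sqrt\eps\,T$, gives
\[
\E g(t,S)^2\le U(h)+U(T)^2\,\eps/h .
\]
By \eqref{eps}, $m(h)\ge c-o(1)$. So \eqref{erick} gives
\[
\frac{\E M^2}{\lambda U(T)^2}\le KT\Bigl(\frac{U(h)}{U(T)^2}+\frac\eps h\Bigr)\le\frac{2K\sqrt\eps}{m(h)}+K\sqrt\eps\to0 .
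\]

\emph{Step 2: the contribution without delays.} Put
\[
L=\sum_{\text{young}}\varphi(t_i)+\sum_{\text{old}}g(t_i,S_i).
\]
Then $\E L=\lambda\int\varphi(t)\,dt=\lambda U(T)$. Each old present job contributes $U(T)$ to $L$. Any other old job contributes only if $t_i+S_i\in(-T,0]$, and the expected number of such jobs is at most $\lambda T\bG((K-1)T)\le\lambda\eps$. By the variance formula for Poisson sums,
\[
\operatorname{Var}\bigl(L-U(T)I(KT)\bigr)\le\lambda KT+\lambda\eps\,U(T)^2=o(\lambda U(T)^2).
\]
In view of \eqref{Z}, this gives
\begin{equation}\label{L}
N\,U(T)-L=U(T)\bigl(Z(KT)+o_P(\sqrt\lambda)\bigr).
\end{equation}

\emph{Step 3: the effect of delays.} Suppose first that some old job starts after $-T$. Then all young jobs start after $-T$, so each of them either has $\varphi(\sigma_i)=1$ or is waiting at time $0$. By \eqref{cap},
\[
Q\ge\#\{\text{young jobs}\}-N\,U(T)-|M| .
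\]
Eventually $N\,U(T)\le4\lambda T/c$. With high probability there are at least $(K-1)\lambda T$ young jobs and $|M|\le\lambda T$. Then $Q\ge\lambda T$.

Suppose next that all old jobs start by time $-T$. Then $g(\sigma_i,S_i)\ge g(t_i,S_i)$ for each old job. Job $i$ waits at time $-u$ exactly when $t_i\le-u<\sigma_i$. So \eqref{phi} gives
\[
\sum_{\text{young}}\varphi(\sigma_i)=\sum_{\text{young}}\varphi(t_i)+\int Q'(-u)\,j_T(du)-Q'(0).
\]
Substituting in \eqref{cap}, we obtain
\begin{equation}\label{almost}
\int Q'(-u)\,j_T(du)\le Q+N\,U(T)-L-M .
\end{equation}
If an old job waits at a time $-u\ge-2T$, then so do all jobs that arrived in $(-KT,-2T]$. With high probability there are at least $\lambda T$ of these. In that case $Q'(-u)\ge Q(-u)\wedge\lambda T$ for all $u\le2T$. Now \eqref{keyineq} follows from \eqref{almost}, \eqref{L} and Step 1.
\end{proof}

\begin{proposition}\label{largeN}
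The variable $J/\sqrt\lambda$ converges in distribution to the value at time $1$ of $\beta+B$ absorbed at zero, and $\P(J=0)\to2\bP(\beta)$. If $r(t)\to\rho\in(0,1)$, then
\[
\P(\sqrt\lambda\,W>t)\to2\bP(\beta/\sqrt\rho).
\]
\end{proposition}

\begin{proof}
Use the notation of Lemma \ref{squeeze}, with $\Pi$ as in \eqref{ZPi}. Thus $Z(u)=\sqrt\lambda\,z(r(u))$.

Fix $\rho'\in(0,1)$ and $\delta>0$. Put $c=(1-\rho')/2$, and choose $T$ with $r(KT)=\rho'$. By \eqref{eps}, eventually $m(T)\ge c$. The left side of \eqref{keyineq} is nonnegative and $U(T)\ge T$, so Lemma \ref{key} gives
\begin{equation}\label{lower}
\P\bigl(z(\rho')\le-\delta,\ Q<\delta\sqrt\lambda\,T/2\bigr)\to0 .
\end{equation}
Since $J>0$ implies $Q=0$, condition \eqref{hyp} holds for $\zeta=J/\sqrt\lambda$ and $\rho_0=1$. The other hypotheses of Lemma \ref{squeeze} are \eqref{mean} and \eqref{ZPi}. This proves the statements about $J$, and also
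\begin{equation}\label{idle}
\P(J=0,\ A(1))\to0 .
\end{equation}

We next show that
\begin{equation}\label{Qlim}
\P(Q>\sqrt\lambda\,t)\to2\bP(\beta/\sqrt\rho).
\end{equation}
If $\rho'<\rho$, the time $T$ in \eqref{lower} satisfies $T/t\to\infty$, by \eqref{eps}. Apply \eqref{lower} to a large finite set of values $\rho'<\rho$ and a small $\delta$. This shows that the lower limit in \eqref{Qlim} is at least the probability that $\beta+B$ becomes negative before time $\rho$, which is $2\bP(\beta/\sqrt\rho)$.

For the upper bound, fix $\rho'\in(\rho,1)$ and now choose $T$ with $r(T)=\rho'$. Then $t/T\to\infty$. Apply Lemma \ref{key} with $c=1-\rho'$. On $\{J>0\}$, the right side of \eqref{keyineq} is $O_P(\sqrt\lambda\,T)$. This is of smaller order than $\sqrt\lambda\,t\wedge\lambda T$. Hence
\[
\int_{(T,2T]}\P\bigl(J>0,\ Q(-u)>\sqrt\lambda\,t\bigr)\,j_T(du)\to0 .
\]
We can therefore choose $u\in(T,2T]$, depending on the index, such that the event $F=\{Q(-u)>\sqrt\lambda\,t\}$ satisfies $\P(J>0,\ F)\to0$. By \eqref{idle}, $\P(F\cap A(1))\to0$.

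The event $F$ and the path of $z$ on $[0,r(u)]$ are determined by the jobs that arrive by time $-u$. The later increments of $z$ are independent of these jobs. On $A(r(u))\cap\{z(r(u))\ge\delta\}$, the conditional probability of $A(1)$ is thus bounded away from zero. It follows that
\[
\P\bigl(F\cap A(r(u))\cap\{z(r(u))\ge\delta\}\bigr)\to0 .
\]
Since $r(u)\to\rho'$, letting $\delta\to0$ gives $\limsup\P(F)\le2\bP(\beta/\sqrt{\rho'})$. Stationarity and $\rho'\to\rho$ complete the proof of \eqref{Qlim}.

By \eqref{eps}, \eqref{Qlim} also holds with $t/2$ or $2t$ in place of $t$. Moreover $\sqrt\lambda\,t\to\infty$, because $t\ge m(t)$. Since $Q$ has the law of $\Pi(\lambda W)$, the claim about $W$ follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to show that every sequence of queues with $\eps\to0$ has a subsequence along which the claims hold. Passing to a subsequence, we are in one of four cases.

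\emph{Case 1: $\lambda\to0$, or $(N-\lambda)/(1+\sqrt\lambda)\to\infty$.} Both $J$ and $J_*$ are at most $Z(0)^+$ and have mean $N-\lambda$. Hence
\[
\E|J-Z(0)^+|=\E|J_*-Z(0)^+|=\E(\Pi(\lambda)-N)^+=o(1+\sqrt\lambda).
\]
If $\lambda$ is bounded, then $J=J_*=Z(0)$ with high probability. If $\lambda\to\infty$, then $J$ and $J_*$ satisfy the same central limit theorem. In either case (a) holds, and $\P(J=0)$ and $\P(J_*=0)$ tend to zero. This also gives (b).

\emph{Case 2: $N$ is fixed and $\lambda\to N$.} Then $\E J=\E J_*\to0$, which gives (a). This case does not arise in (b).

\emph{Case 3: $N$ is fixed and $\lambda$ converges to a point of $(0,N)$.} Part (a) follows from Proposition \ref{fixedN}.

\emph{Case 4: $\lambda\to\infty$ and $(N-\lambda)/\sqrt\lambda\to\beta\in[0,\infty)$.} By Propositions \ref{formula} and \ref{largeN}, $J/\sqrt\lambda$ and $J_*/\sqrt\lambda$ have the same limit law. Its only atom is at zero, and $\P(J=0)$ and $\P(J_*=0)$ both converge to the mass of that atom. This gives (a).

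It remains to prove (b) in Cases 3 and 4, where now $\beta>0$ in Case 4. Along a subsequence, the functions $\rho\mapsto a(N,\lambda,\lambda\rho)$ converge uniformly to a continuous function that vanishes at zero. This follows from Lemma \ref{regular} in Case 3 and from \eqref{bm} in Case 4. Both terms in (b) are monotone in $t$, and their difference at $t=0$ tends to zero by (a). So it suffices to consider sequences $t$ with $r(t)\to\rho\in(0,1)$. In Case 4 the claim is then Proposition \ref{largeN}. In Case 3 it is Proposition \ref{fixedN}, because $r(t/\sqrt\lambda)\to\rho$ by \eqref{eps}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spde}]
Fix $G$ and let $N\to\infty$. Then $J/\sqrt\lambda$ converges in distribution to $(-X)^+$, and $Q/\sqrt\lambda$ to $X^+$. Since $Q$ has the law of $\Pi(\lambda W)$, the variable $\sqrt\lambda\,W$ also converges to $X^+$. By \eqref{bm}, the uniform error bounds of Theorem \ref{main} pass to the limit at continuity points of the law of $X$. They extend to all $x\ge0$ by right continuity. Finally, $\eps(G)\to0$ as $\sigma\to\infty$, by the Appendix.
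\end{proof}

\section{Bounds for All Service Distributions}\label{sec-bounds}

\subsection{The queue}

\begin{proof}[Proof of Proposition \ref{univ}]
The first inequality follows from $J\le Z(0)^+$. Together with \eqref{mean}, the same bound gives
\[
k\,\P(J=0)\le\E(k-J)^+=k-(N-\lambda)+\E(J-k)^+\le\E(\Pi(\lambda)-N+k)^+ .
\]
The sequence $p_i=\P(\Pi(\lambda)\ge i)$, $i\in\mathbb Z$, is log-concave. So $p_i\le p_N\gamma^{i-N}$ for all $i$, where $\gamma=p_{N+1}/p_N\in(0,1)$. Therefore
\[
\frac{\E(\Pi(\lambda)-N+k)^+}{k}=\frac1k\sum_{i>N-k}p_i\le\frac{p_N}{k\gamma^{k-1}(1-\gamma)} .
\]
Take $k=\lfloor1/(1-\gamma)\rfloor$, so that $1-1/k\le\gamma<k/(k+1)$. On this interval the denominator decreases in $\gamma$. It is therefore at least $(k/(k+1))^k\ge1/e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{worst}]
Theorem \ref{main} and the Appendix give $R^*\ge R$. If $\lambda\le1$, the sum in \eqref{R2} vanishes, so $R$ equals the upper bound of Proposition \ref{univ} with $k=1$. The last claim follows from \eqref{bm}, Proposition \ref{univ} and the central limit theorem.
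\end{proof}

\subsection{The buffered Gaussian model}

Let $H$ be the event in Theorem \ref{reflect}, and put $x(t)=\beta-\xi(t)$. The content of the buffer decreases at rate $x$ while it is positive, so stationarity suggests that $\E[x(0);H]=0$. The next lemma turns this identity into a family of inequalities.

\begin{lemma}\label{tilt}
In the setting of Theorem \ref{reflect}, suppose also that $r$ is smooth and integrable. Then, for every $\kappa>0$,
\[
\E\bigl[x(0)\,e^{-\kappa x(0)^2/2};\ H\bigr]\le0 .
\]
\end{lemma}

\begin{proof}
Put $k(v)=e^{-\kappa v^2/2}$ and
\[
w(T)=\frac1{1+\kappa(1-r(T))},\qquad F(t)=\max_{T\ge0}\ w(T)\int_{t-T}^t(\xi(s)-\beta)\,ds .
\]
The weight $w$ is nonincreasing, lies in $[1/(1+\kappa),1]$, and has a bounded derivative. In particular, $\{F(0)>0\}=H$. The process $\xi$ has continuously differentiable paths, and the variance of its integral grows at most linearly. So the maximum is attained, and $F(0)$ has moments of all orders. Let $T_*$ be the smallest maximizer at $t=0$.

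The function $F$ is nonnegative and locally Lipschitz. By stationarity it is almost surely differentiable at $0$. Its derivative there is zero when $F(0)=0$. When $F(0)>0$, we may differentiate with the lower limit of integration fixed at $-T_*$. This gives
\begin{equation}\label{time}
F'(0)=-x(0)\,w(T_*)+\frac{w'(T_*)}{w(T_*)}F(0)\le-x(0)\,w(T_*)\qquad\text{on }H .
\end{equation}

We next integrate by parts in the Gaussian variable $x'(0)$, whose variance we denote by $\nu$. For $u\ge0$, its covariance with $\xi(-u)$ is $-r'(u)$, which vanishes at $u=0$. Hence
\[
\xi(-u)=\tilde\xi(-u)-r'(u)\,x'(0)/\nu,
\]
where $\tilde\xi$ is independent of $x'(0)$ and determines $x(0)$. For fixed $\tilde\xi$, the variable $F(0)$ is a convex Lipschitz function of $x'(0)$. Its derivative is almost everywhere equal to $w(T_*)(1-r(T_*))/\nu$, which vanishes off $H$. Therefore
\begin{equation}\label{ibp}
\E\bigl[k'(x(0))\,x'(0)\,F(0)\bigr]=-\kappa\,\E\bigl[x(0)\,k(x(0))\,w(T_*)(1-r(T_*));\ H\bigr].
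\end{equation}

The stationary process $k(x(t))F(t)$ is absolutely continuous with an integrable derivative, and this derivative has mean zero. By \eqref{time} and \eqref{ibp},
\[
0\le-\E\bigl[x(0)\,k(x(0))\,w(T_*)\bigl(1+\kappa(1-r(T_*))\bigr);\ H\bigr]=-\E\bigl[x(0)\,k(x(0));\ H\bigr]. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{reflect}]
Suppose first that $r$ is smooth and integrable. Multiply the inequality of Lemma \ref{tilt} by $\kappa^{-1/2}$ and integrate over $\kappa>0$. Since
\[
\int_0^\infty v\,e^{-\kappa v^2/2}\kappa^{-1/2}\,d\kappa=\sqrt{2\pi}\,\operatorname{sgn}v ,
\]
we obtain
\[
\P(x(0)>0,\ H)\le\P(x(0)<0,\ H)\le\bP(\beta).
\]
Hence $\P(H)\le2\bP(\beta)$.

In general, a nonincreasing covariance is nonnegative. For $h>0$, let $r_h$ be the convolution of $r(t)e^{-ht^2}$ with the centered normal density of variance $h$. Then $r_h$ is a smooth integrable covariance with $r_h(0)\le1$. It is nonincreasing on $[0,\infty)$, because a convolution of symmetric unimodal functions is unimodal. After rescaling, the first part applies to $r_h$. As $h\to0$, $r_h\to r$ locally uniformly. The event $H$ is an increasing union of open conditions on finitely many averages of $\xi$. So the bound passes to the limit.

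For sharpness, let $\xi_1,\dots,\xi_n$ be independent stationary Gaussian processes with covariance $e^{-|t|}$, and put
\[
\xi(t)=n^{-1/2}\sum_{i=1}^n\xi_i(t/D^{2i}).
\]
Its covariance is $\E(S-u)^+$ for a hyperexponential $S$ of mean one. As $D\to\infty$, the average of $\xi$ over $[-D^{2l-1},0]$ converges in probability to $n^{-1/2}\sum_{i\ge l}\xi_i(0)$, for each $l\le n$. The lower limit of $\P(H)$ is thus at least $\P(\max_{l\le n}B(l/n)>\beta)$. This tends to $2\bP(\beta)$ as $n\to\infty$.
\end{proof}

\begin{remark}
In the first-come-first-served queue, a delayed job can still be in service while other servers are idle. The backlog then need not vanish at idle times, and there is no analogue of \eqref{time}. This is why the proof above does not close the gap in Corollary \ref{worst}.
\end{remark}

\appendix
\section{Families of Highly Variable Distributions}

For a law with arbitrary finite mean, $\eps(G)=\sup_uu\bG(u)/\E S$. This quantity is invariant under scaling.

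\begin{enumerate}
\item \emph{Log-normal.} Let $S^*$ be the size-biased version of $S$, and let $V$ be an independent uniform variable on $(0,1)$. Then $u\bG(u)/\E S$ is the density of $\log S^*+\log V$ at $\log u$. If $\log S$ is normal with variance $\sigma^2$, so is $\log S^*$. Hence $\eps(G)\le1/(\sigma\sqrt{2\pi})$.
\item \emph{Pareto.} If $\bG(u)=(1+u)^{-\gamma}$ with $\gamma>1$, then $\eps(G)\le\gamma-1$. If $\bG(u)=(1\wedge u^{-1})\one_{\{u<D\}}$ with $D>1$, then $\eps(G)=1/(1+\log D)$.
\item \emph{Weibull.} If $\bG(u)=\exp(-u^k)$, then $\sup_uu\bG(u)=(ek)^{-1/k}$ and $\E S=\Gamma(1+1/k)$. Stirling's inequality gives $\eps(G)\le\sqrt{k/(2\pi)}$.
\item \emph{Hyperexponential.} Suppose that $n$ phases with means $2,4,\dots,2^n$ carry equal loads. Then
\[
\eps(G)\le\frac1n\,\sup_{u>0}\sum_{i\in\mathbb Z}u2^{-i}e^{-u2^{-i}}=O(1/n).
\]
\end{enumerate}

\end{document}
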